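\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hu}{\mathcal H_\dagger}
\newcommand{\Hl}{\mathcal H_\ddagger}
\newcommand{\Adm}{\mathit{Adm}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{R_{\lambda,h}}
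\newcommand{\rest}{\mathbf v_{\kappa,h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Lyapunov control without convexity]{Viscosity solutions via Lyapunov control without convexity or growth conditions: a sharp existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Della Corte and Kraaij proved that the value function of a superlinear Lagrangian solves a pair of Hamilton--Jacobi equations, given by an upper and a lower Hamiltonian. Their hypotheses force a convex Hamiltonian to lie between the two. We remove this restriction, the superlinear growth and the global bounds on the data, by letting an opponent switch between Lagrangians.

The resulting theorem is sharp. On an arbitrary closed set, for semi-continuous Hamiltonians under Lyapunov control, it applies exactly when the equations have bounded solutions for all bounded continuous data. This in turn is equivalent to a pointwise inequality along normal cones. The value function is then the largest subsolution, whether or not comparison holds. We apply the results to oblique boundary conditions for non-convex Hamiltonians and to Filippov equations.

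\smallskip
\noindent\textbf{Keywords:} \emph{Hamilton--Jacobi equations, viscosity solutions, Lyapunov function, differential games, discontinuous Hamiltonians, viability}
\end{abstract}
\maketitle

\section{Introduction}

Let $\cM$ be a subset of $\R^d$ or of a smooth manifold. We study the stationary equation
\begin{equation}\label{eq:stat}
u(x)-\lambda\cH(x,\dd u(x))=h(x),
\end{equation}
with $\lambda>0$, and, for $\kappa\ge0$, the Cauchy problem on $\cM\times[0,T]$
\begin{equation}\label{eq:evol}
\partial_tu+\kappa u-\cH(x,\dd_xu)=0,\qquad u(\cdot,0)=h.
\end{equation}
To accommodate discontinuities and boundary conditions, subsolutions are tested against an upper Hamiltonian $\Hu$ and supersolutions against a lower Hamiltonian $\Hl$.

Della Corte and Kraaij \cite[Theorems 3.11 and 3.12]{DCK} solve these equations by the value functions of a Lagrangian $\cL$. They require superlinear growth and global bounds for $\cL$, bounded $h$, a Lyapunov function $\Upsilon$, Young's inequality between $\cL$ and $\Hu$, and curves along which the reverse inequality holds for $\Hl$. Convexity is not among these hypotheses, but it follows from them: some convex Hamiltonian must lie between $\Hl$ and $\Hu$ (Remark \ref{rem:convex}). We prove an extension without this restriction and determine exactly which pairs it covers.

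\smallskip
\textbf{Main ideas.}
We replace $\cL$ by a family $(\cL_a)_{a\in A}$. One player chooses the curve. An opponent watches the curve and switches the index $a$, finitely often in finite time. There are three results.
\begin{enumerate}[(a)]
\item{} [Theorems \ref{thm:stat} and \ref{thm:evol}] Local versions of the two Young bounds alone make the values of this game viscosity solutions. The inequalities hold at every local extremum, with or without $\Upsilon$ in the test function. The case of a single Lagrangian contains the theorems of \cite{DCK}.
\item{} [Theorem \ref{thm:max}] If $\Hu=\inf_a\cH_a$ with $\cH_a$ convex and dual to $\cL_a$, the curves postulated in \cite{DCK} exist as soon as
\begin{equation}\label{eq:C}\tag{C}
\Hl(x,p+\nu)\le\Hu(x,p)\qquad\text{for all }x\in\cM,\ p\in\R^d,\ \nu\in N(x),
\end{equation}
where $N(x)$ is the normal cone of $\cM$. Under Lyapunov control the value is the largest subsolution.
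\item{} [Theorem \ref{thm:sharp}] Every upper semi-continuous $\Hu$ under Lyapunov control has this form, and \eqref{eq:C} is necessary for the existence of solutions, however they are constructed.
\end{enumerate}
For example, let $\cH$ be any locally bounded function on $\R^d\times\R^d$ that is bounded on a strip $\{|p|<\delta\}$. Then, for bounded continuous $h$, the largest and the smallest bounded solution in Ishii's sense are both values of games (Corollary \ref{cor:dual}). No continuity, convexity, coercivity or growth bound in $p$ is needed.

\textit{Application 1:} On bounded $C^1$ domains we treat the boundary Hamiltonians of \cite[Section 4]{DCK} without convexity, without orthogonal splitting, and for oblique directions.

\textit{Application 2:} For Filippov equations, comparison is left open in \cite[Section 5]{DCK}. We show that it holds exactly when trajectories are unique forward in time.

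\smallskip
\textbf{Discussion and relation to previous works.}
The framework of \cite{DCK} grew out of \cite[Chapter 8]{FK06}. Later work includes an existence theory for semigroups satisfying a convexity estimate \cite{FN25}, and a Lyapunov approach on Banach spaces that uses convexity of the Hamiltonian \cite{Fu26}. These papers reach infinite dimensions, which we do not consider.

For convex Hamiltonians with discontinuities, value functions and their extremality are studied in \cite{DMF00} for superlinear Lagrangians and in \cite{BC} for bounded differential inclusions. For non-convex Hamiltonians, representation by games is due to Evans and Souganidis \cite{ES84} and Ishii \cite{Is88}, under Lipschitz or uniform continuity conditions that give uniqueness. The closest results without uniqueness are the formulas for extremal solutions of Soravia \cite{So99} and Garavello and Soravia \cite{GS06}. They start from a given control system or game with regular dynamics, and in \cite{GS06} the discontinuity is in the running cost. Here the Hamiltonians are arbitrary semi-continuous functions under Lyapunov control, on an arbitrary closed set. Given \eqref{eq:C}, bare existence of solutions can also be obtained by Perron's method \cite{Is87}. Our contribution is that value functions provide solutions, and the extremal ones, in the whole range where existence holds.

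Several tools are borrowed. Piecewise constant feedback comes from positional games \cite{KS88}; see also the elementary strategies of \cite{Si14}. Localization by exit times is standard \cite{FS06}. Reading a viscosity inequality as viability of an epigraph or hypograph goes back to \cite{Fr93,Su95}, and our time change is of the kind used in impulsive control \cite{BR88}. The test functions containing $\Upsilon$ are those of \cite{DCK}.

\smallskip
\textbf{Organization of the work.}
Section \ref{sec:setting} fixes notation and Section \ref{sec:main} states the results. Sections \ref{sec:boundary} and \ref{sec:filippov} contain the applications. Sections \ref{sec:dpp} and \ref{sec:local} prepare the proofs, which occupy Sections \ref{sec:exist}--\ref{sec:sharp}. The appendices give the definition of solutions, the viability theorem that we quote, and the derivation of the theorems of \cite{DCK} from ours.

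\section{General setting and main definitions}\label{sec:setting}

Throughout, $\cM\subseteq\R^d$ is non-empty and $B_\rho(x)$ is an open Euclidean ball. Local extrema, and the upper and lower semi-continuous envelopes $u^*$ and $u_*$, are taken relative to $\cM$ or $\cM\times[0,T]$. We write $\|\cdot\|$ for the supremum norm. A \emph{curve} is a locally absolutely continuous map $[0,\infty)\to\cM$. The (Fr\'echet) normal cone at $x\in\cM$ is
\[
N(x):=\{\dd g(x)\mid g\in C^1(\R^d),\ g|_{\cM}\text{ has a local maximum at }x\}.
\]
At interior points $N(x)=\{0\}$, so there \eqref{eq:C} says $\Hl\le\Hu$.

We call $u$ a \emph{solution} if $u^*$ is a subsolution for $\Hu$ and $u_*$ is a supersolution for $\Hl$, as defined in Appendix \ref{app:visc}.

\begin{remark}\label{rem:manifold}
Subsets of a smooth manifold $\cX$ are included. Embed $\cX$ as a closed submanifold of some $\R^d$, read $\cH(x,p)$ as $\cH(x,p|_{T_x\cX})$, and put $\cL(x,v)=\infty$ for $v\notin T_x\cX$. The Hamiltonians keep their semi-continuity and convexity. The notion of solution is unchanged, because $C^1$ functions on $\cX$ extend to $\R^d$.
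\end{remark}

\section{Assumptions and main results}\label{sec:main}

\subsection{The dynamic game}

\begin{assumption}\label{ass:game}
$\Adm$ is a set of curves, stable under time shifts and under concatenation at matching points. For each $x\in\cM$, the set $\Adm_x$ of its curves starting at $x$ is non-empty. The set $A$ is non-empty. For $a\in A$, the map $\cL_a:\cM\times\R^d\to(-\infty,\infty]$ is Borel, and $\cL_a(x,v)/(1+|v|)$ is bounded below on $K\times\R^d$ for each compact $K\subseteq\cM$.
\end{assumption}

The last condition only serves to give the integrals below a meaning.

\begin{definition}\label{def:strategy}
A \emph{history} is a restriction $\gamma|_{[0,s]}$ with $\gamma\in\Adm$ and $s\ge0$. A \emph{strategy} is a map $\alpha$ from histories to $A$ with the following property. If $b<\infty$ and all restrictions $\zeta|_{[0,s]}$ of a path $\zeta:[0,b)\to\cM$ are histories, then $s\mapsto\alpha(\zeta|_{[0,s]})$ is a right-continuous step function with finitely many jumps on $[0,b)$. We write $\alpha_s=\alpha(\gamma|_{[0,s]})$ when $\gamma$ is understood.
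\end{definition}

For locally bounded Borel $h:\cM\to\R$, the value functions, with values in $[-\infty,\infty]$, are
\begin{align}
\res(x)&:=\inf_\alpha\sup_{\gamma\in\Adm_x}\limsup_{b\to\infty}\int_0^be^{-s/\lambda}\Big(\frac{h(\gamma)}\lambda-\cL_{\alpha_s}(\gamma,\dot\gamma)\Big)\dd s,\label{eq:R}\\
\rest(x,t)&:=\inf_\alpha\sup_{\gamma\in\Adm_x}\Big\{e^{-\kappa t}h(\gamma(t))-\int_0^te^{-\kappa s}\cL_{\alpha_s}(\gamma,\dot\gamma)\,\dd s\Big\}.\label{eq:v}
\end{align}

\subsection{Assumptions on the upper and lower Hamiltonians}

Let $\Hu,\Hl:\cM\times\R^d\to[-\infty,\infty]$, and set
\[
\tau_{x,\rho}(\gamma):=\rho\wedge\inf\{s\ge0\mid\gamma(s)\notin B_\rho(x)\}.
\]

\begin{assumption}[Local upper Young bound]\label{ass:up}
For all $f\in C^1(\R^d)$, $x\in\cM$ and real $c>\Hu(x,\dd f(x))$, there are $a\in A$ and $\rho>0$ such that every $\gamma\in\Adm$ satisfies
\[
f(\gamma(s))-f(\gamma(0))\le\int_0^s\cL_a(\gamma,\dot\gamma)\,\dd\sigma+cs\qquad\text{for }0\le s\le\tau_{x,\rho}(\gamma).
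\]
\end{assumption}

\begin{assumption}[Local lower Young bound]\label{ass:low}
For all $f\in C^1(\R^d)$, $x\in\cM$ and real $c<\Hl(x,\dd f(x))$, there is $\rho>0$ such that for all $a\in A$ and $y\in\cM\cap B_\rho(x)$ some $\gamma\in\Adm_y$ satisfies
\[
f(\gamma(s))-f(y)\ge\int_0^s\cL_a(\gamma,\dot\gamma)\,\dd\sigma+cs\qquad\text{for }0\le s\le\tau_{x,\rho}(\gamma).
\]
\end{assumption}

Both properties persist when $\rho$ is decreased. The next assumption is needed only if one wants $\Upsilon$ in the test functions.

\begin{assumption}\label{ass:lyap}
There are $\Upsilon\in C(\cM)$ and $C_\Upsilon\in\R$ such that, for all $a\in A$, $\gamma\in\Adm$ and $s\ge0$,
\[
\Upsilon(\gamma(s))-\Upsilon(\gamma(0))\le\int_0^s\cL_a(\gamma,\dot\gamma)\,\dd\sigma+C_\Upsilon s.
\]
\end{assumption}

\subsection{Main results: existence of viscosity solutions}

\begin{theorem}[The stationary equation]\label{thm:stat}
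Let Assumption \ref{ass:game} hold, let $\lambda>0$, and let $h$ be locally bounded and Borel.
\begin{enumerate}[(a)]
\item Under Assumption \ref{ass:up}, $(\res)^*$ is a subsolution of \eqref{eq:stat} for $\Hu$.
\item Under Assumption \ref{ass:low}, $(\res)_*$ is a supersolution of \eqref{eq:stat} for $\Hl$.
\item Let Assumption \ref{ass:lyap} hold as well, and let $\eps\in(0,1)$. Then (a) and (b) remain true when the test function $f$ and the value of the Hamiltonian are replaced by
\begin{align*}
(1-\eps)f+\eps\Upsilon\quad&\text{and}\quad(1-\eps)\Hu(x,\dd f(x))+\eps C_\Upsilon&&\text{in (a)},\\
(1+\eps)f-\eps\Upsilon\quad&\text{and}\quad(1+\eps)\Hl(x,\dd f(x))-\eps C_\Upsilon&&\text{in (b)}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}[The evolutionary equation]\label{thm:evol}
For $\kappa\ge0$ and $T>0$, all three statements of Theorem \ref{thm:stat} hold with $\rest$ and \eqref{eq:evol} in place of $\res$ and \eqref{eq:stat}.
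\end{theorem}

\begin{remark}
Already for one Lagrangian, these theorems go beyond those of \cite{DCK}, which we recover in Appendix \ref{app:DCK}. Take $\cM=\R^d$, all curves, and any continuous real $\cL$ that is bounded below, such as $\sqrt{1+|v|^2}$. Straight lines verify Assumption \ref{ass:low} for the Legendre transform of $\cL$, which may be infinite. Assumption \ref{ass:up} holds for its upper semi-continuous envelope.
\end{remark}

\begin{remark}[One Lagrangian forces convexity]\label{rem:convex}
Suppose, as in \cite{DCK}, that there is one Lagrangian $\cL$, and that $\Hu$ is upper semi-continuous and dominates $\Lambda(x,p):=\sup_v\{\ip pv-\cL(x,v)\}$. The function
\[
G(x,p):=\lim_{\delta\downarrow0}\ \sup\{\Lambda(y,p+q)\mid y\in\cM\cap B_\delta(x),\ |q|<\delta\}
\]
is convex in $p$, as a decreasing limit of convex functions, and $G\le\Hu$. A curve from Assumption \ref{ass:low} started at $x$ gives $c\le\sup_{\sigma\le s}\Lambda(\gamma(\sigma),\dd f(\gamma(\sigma)))$ for all small $s>0$. Hence $\Hl\le G\le\Hu$. In particular, $\Hu=\Hl$ is possible only for convex Hamiltonians.
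\end{remark}

\subsection{Main results: maximality and sharpness}

In this subsection $\cM$ is closed, $\Adm$ consists of all curves, and $\Upsilon\in C^1(\R^d)$ is non-negative, with $\{x\in\cM\mid\Upsilon(x)\le c\}$ compact for every $c$.

\begin{assumption}\label{ass:isaacs}
For each $a\in A$, the map $\cH_a:\cM\times\R^d\to\R$ is upper semi-continuous and convex in $p$, and there is $C_a\in[0,\infty)$ with
\[
\cH_a(x,0)\le C_a,\qquad\cH_a(x,\dd\Upsilon(x))\le C_a\qquad(x\in\cM).
\]
Moreover, $\cL_a(x,v)=\sup_p\{\ip pv-\cH_a(x,p)\}$ and $\Hu=\inf_a\cH_a$.
\end{assumption}

No uniformity in $a$ is required. Each $\cL_a$ is lower semi-continuous and at least $-C_a$, so Assumption \ref{ass:game} holds.

\begin{theorem}[The value is the largest subsolution]\label{thm:max}
Let Assumption \ref{ass:isaacs} hold.
\begin{enumerate}[(a)]
\item Assumption \ref{ass:up} holds. Assumption \ref{ass:low} holds for every lower semi-continuous $\Hl$ satisfying \eqref{eq:C}.
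\item Let $h$ be bounded and upper semi-continuous. Then $\res$ and $\rest$ are upper semi-continuous. They are the largest subsolutions for $\Hu$ of \eqref{eq:stat} and \eqref{eq:evol}, respectively, among those that are bounded above.
\end{enumerate}
\end{theorem}

The bound involving $\Upsilon$ cannot be omitted from (b). For the single Hamiltonian $x^2p$ on $\R$ and $h=0$, the zero function is a solution, while $\res(x)=-\infty$ for $x>0$ because trajectories explode.

\begin{theorem}[Characterization of existence]\label{thm:sharp}
Let $\Hu,\Hl:\cM\times\R^d\to\R$ be upper and lower semi-continuous, respectively, with
\begin{equation}\label{eq:control}
\sup_{x\in\cM,\ \theta\in[0,1]}\Hu(x,\theta\,\dd\Upsilon(x))<\infty,\qquad\inf_{x\in\cM}\Hl(x,0)>-\infty.
\end{equation}
The following are equivalent.
\begin{enumerate}[(a)]
\item For each $h\in C_b(\cM)$, equation \eqref{eq:stat} has solutions $u_\lambda$, $0<\lambda\le1$, with $\sup_\lambda\|u_\lambda\|<\infty$.
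\item For each $h\in C_b(\cM)$, equation \eqref{eq:evol} with $\kappa=0$ and $T=1$ has a bounded solution.
\item Condition \eqref{eq:C} holds.
\item There are a family $(\cL_a)$ satisfying Assumptions \ref{ass:game}, \ref{ass:up} and \ref{ass:low}, and a constant $C$, such that for all $h\in C_b(\cM)$, $\lambda>0$ and $\kappa,t\ge0$
\[
\|\res\|\le\|h\|+C\lambda,\qquad\|\rest(\cdot,t)\|\le\|h\|+Ct.
\]
\end{enumerate}
The family in (d) can be chosen independently of $\Hl$ and so that Assumption \ref{ass:isaacs} holds. Its values are then the largest bounded subsolutions, and hence the largest bounded solutions.
\end{theorem}

Condition \eqref{eq:control} is automatic if $\cM$ is compact. It also holds if both Hamiltonians are bounded on $\{|p|<\delta\}$, with $\Upsilon=\frac\delta2\sqrt{1+|x|^2}$.

We say that \emph{comparison holds} for an equation if each bounded subsolution lies below each bounded supersolution.

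\begin{corollary}\label{cor:dual}
In Theorem \ref{thm:sharp}, assume \eqref{eq:C} and $\inf_{x\in\cM,\,\theta\in[0,1]}\Hl(x,-\theta\,\dd\Upsilon(x))>-\infty$. Let $\check R$ be the value that the theorem provides for the pair
\[
\check\cH_\dagger(x,p):=-\Hl(x,-p),\qquad\check\cH_\ddagger(x,p):=-\Hu(x,-p).
\]
For $h\in C_b(\cM)$, the function $-\check R_{\lambda,-h}$ is a solution of \eqref{eq:stat} and the smallest bounded supersolution. Comparison holds if and only if $\res=-\check R_{\lambda,-h}$. The same statements hold for \eqref{eq:evol}.
\end{corollary}

\begin{proof}
The new pair satisfies \eqref{eq:C} and \eqref{eq:control}. The map $u\mapsto-u$ exchanges subsolutions of one pair with supersolutions of the other, with $h$ replaced by $-h$. This proves the first claim, and shows that comparison is equivalent to $\res\le-\check R_{\lambda,-h}$. The reverse inequality always holds, since $(\res)_*$ is a supersolution. The argument for \eqref{eq:evol} is identical.
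\end{proof}

\section{Domains with boundary}\label{sec:boundary}

Let $\cM$ be the closure of a bounded $C^1$ domain with outward unit normal $n$. Let $\xi$ be a continuous vector field on $\partial\cM$ with $\ip n\xi=1$, and let $\cH_0:\cM\times\R^d\to\R$ be continuous. In the interior, put $\Hu=\Hl=\cH_0$. For $x\in\partial\cM$, write $p=p'+\sigma n(x)$ with $\sigma=\ip p{\xi(x)}$, and put
\[
\Hu(x,p):=\max_{\sigma\le z\le\sigma\vee0}\cH_0(x,p'+zn(x)),\qquad
\Hl(x,p):=\min_{\sigma\wedge0\le z\le\sigma}\cH_0(x,p'+zn(x)).
\]
If $\xi=n$ and $\cH_0$ is convex and splits orthogonally, these are the Hamiltonians of \cite[Section 4]{DCK}, which are related to the reflected Hamiltonian of \cite{Li85}.

\begin{theorem}
This pair satisfies all the statements of Theorem \ref{thm:sharp} and Corollary \ref{cor:dual}.
\end{theorem}

\begin{proof}
Both Hamiltonians are continuous on $\partial\cM\times\R^d$, and $\Hl\le\cH_0\le\Hu$. This gives the semi-continuity. As $\cM$ is compact, only \eqref{eq:C} at the boundary remains. There $N(x)=[0,\infty)\,n(x)$. Adding a normal to $p$ fixes $p'$ and changes $\sigma$ to some $\hat\sigma\ge\sigma$. The point of $[\sigma,\hat\sigma]$ nearest to $0$ belongs to both $[\sigma,\sigma\vee0]$ and $[\hat\sigma\wedge0,\hat\sigma]$, which proves \eqref{eq:C}.
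\end{proof}

\section{Filippov differential equations}\label{sec:filippov}

Let $F:\R^d\rightrightarrows\R^d$ be upper hemi-continuous with non-empty compact convex values. Suppose that $\sup_x\max_{v\in F(x)}\ip{\dd\Upsilon(x)}v<\infty$ for a non-negative $\Upsilon\in C^1(\R^d)$ with compact sublevel sets. This includes the setting of \cite[Section 5]{DCK}. Put
\[
\Hu(x,p)=\max_{v\in F(x)}\ip pv,\qquad\Hl(x,p)=\min_{v\in F(x)}\ip pv.
\]
That non-unique trajectories can destroy uniqueness of viscosity solutions was already observed in \cite{CL83}. Theorem \ref{thm:max} shows that nothing else can.

\begin{theorem}
The following are equivalent.
\begin{enumerate}[(a)]
\item From each point, $\dot\gamma\in F(\gamma)$ has exactly one solution on $[0,\infty)$.
\item Comparison holds for \eqref{eq:stat}, for all $\lambda>0$ and $h\in C_b(\R^d)$.
\item Comparison holds for \eqref{eq:evol}, for all $\kappa\ge0$, $T>0$ and $h\in C_b(\R^d)$.
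\end{enumerate}
\end{theorem}

\begin{proof}
Assumption \ref{ass:isaacs} holds with one Lagrangian, equal to $0$ if $v\in F(x)$ and to $\infty$ otherwise. Zero is a subsolution for $h=0$, so $R_{\lambda,0}\ge0$ and a global trajectory starts from every point. By Theorem \ref{thm:max}, the largest bounded subsolutions are the suprema of
\[
\int_0^\infty\lambda^{-1}e^{-s/\lambda}h(\gamma(s))\,\dd s\qquad\text{and}\qquad e^{-\kappa t}h(\gamma(t))
\]
over trajectories from $x$. Since $-\Hl(x,-p)=\Hu(x,p)$, the smallest bounded supersolutions are the corresponding infima. So comparison means that these quantities do not depend on the trajectory. The equivalences follow, using injectivity of the Laplace transform for (b).
\end{proof}

\section{The dynamic programming principle}\label{sec:dpp}

We treat both problems together. In the evolutionary case, let $W=\rest$ and $r=0$. In the stationary case, let $W(x,t)=\res(x)$ for all $t$, and set $\kappa=1/\lambda$ and $r=h/\lambda$. Let $J_t(\alpha,\gamma)$ be the payoff in \eqref{eq:v} or \eqref{eq:R}, respectively, and put
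\[
I_s(\alpha,\gamma):=\int_0^se^{-\kappa\sigma}\big(r(\gamma)-\cL_{\alpha_\sigma}(\gamma,\dot\gamma)\big)\dd\sigma\in[-\infty,\infty).
\]
We identify $a\in A$ with the constant strategy.

Given $\alpha$ and a history $\gamma|_{[0,s]}$, the \emph{shifted strategy} $\alpha'$ acts on a history starting at $\gamma(s)$ by appending it to $\gamma|_{[0,s]}$ and applying $\alpha$. On other histories it is constant. It satisfies Definition \ref{def:strategy}, and
\begin{equation}\label{eq:split}
J_t(\alpha,\gamma)=I_s(\alpha,\gamma)+e^{-\kappa s}J_{t-s}(\alpha',\gamma(s+\cdot))\qquad(s\le t)
\end{equation}
if $I_s(\alpha,\gamma)$ is finite. Otherwise $J_t(\alpha,\gamma)=-\infty$.

\begin{proposition}\label{prop:dpp}
Let Assumption \ref{ass:game} hold, and let $x\in\cM$ and $t\ge0$.
\begin{enumerate}[(a)]
\item Let $a\in A$, $z\in\R$, and $\tau=t\wedge\tau_{x_0,\rho}$ for some $x_0,\rho$. Suppose that
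\[
I_\tau(a,\gamma)+e^{-\kappa\tau}W(\gamma(\tau),t-\tau)\le z
\]
for all $\gamma\in\Adm_x$ with $I_\tau(a,\gamma)$ finite. Then $W(x,t)\le z$.
\item If $\gamma\in\Adm_x$, $s\le t$ and $I_s(\alpha,\gamma)$ is finite, then
\[
\sup_{\zeta\in\Adm_x}J_t(\alpha,\zeta)\ge I_s(\alpha,\gamma)+e^{-\kappa s}W(\gamma(s),t-s).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $z'>z$. For each stopped history $\gamma|_{[0,\tau]}$ from $x$ with $I_\tau$ finite, choose a strategy $\beta$ with
\[
I_\tau(a,\gamma)+e^{-\kappa\tau}\sup_{\zeta\in\Adm_{\gamma(\tau)}}J_{t-\tau}(\beta,\zeta)<z'.
\]
For other stopped histories take $\beta=a$. Let $\alpha$ play $a$ on $[0,\tau)$ and, from time $\tau$ on, apply $\beta$ to the shifted curve. The history up to time $s$ determines whether $\tau\le s$, and if so it determines $\tau$. Hence $\alpha$ is a strategy. By \eqref{eq:split}, $J_t(\alpha,\cdot)\le z'$ on $\Adm_x$.

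(b) Apply \eqref{eq:split} to all admissible continuations of $\gamma|_{[0,s]}$ and take the supremum.
\end{proof}

The next lemma turns curves that are good for a fixed index into a reply to a strategy. It holds for any $\kappa\ge0$ and any locally bounded Borel $r$ in the definition of $I_s$.

\begin{lemma}\label{lem:reply}
Let $U\subseteq\cM$ be relatively open, $0<b<\infty$, and $w:\cM\times[0,b]\to[-\infty,\infty)$. Suppose that for all $a\in A$ and $(y,s_0)\in U\times[0,b)$ with $w(y,s_0)$ finite there is $\gamma$ with $\gamma(s_0+\cdot)\in\Adm_y$ and
\begin{equation}\label{eq:piece}
w(\gamma(s),s)\ge w(y,s_0)+\int_{s_0}^se^{-\kappa\sigma}\big(\cL_a(\gamma,\dot\gamma)-r(\gamma)\big)\dd\sigma
\end{equation}
for all $s\in[s_0,b]$ with $\gamma([s_0,s))\subseteq U$. Then for each strategy $\alpha$ and each $x\in U$ with $w(x,0)$ finite there is $\gamma\in\Adm_x$ with
\[
I_s(\alpha,\gamma)+w(\gamma(s),s)\ge w(x,0)
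\]
for all $s\in[0,b]$ with $\gamma([0,s))\subseteq U$. In particular, both terms on the left are finite.
\end{lemma}

\begin{proof}
Start at $s_0=0$. Suppose that we have a history in $U$ on $[0,s_k]$, with $s_k<b$, along which the inequality holds. Then $w$ is finite at its endpoint. Let $a$ be the value of $\alpha$ on this history, and append the curve given by the hypothesis for $a$. Let $s_{k+1}\in(s_k,\infty]$ be the next jump time of $\alpha$ along the resulting admissible curve.

If $s_{k+1}$ is at least the minimum of $b$ and the exit time from $U$, adding \eqref{eq:piece} finishes the proof. Otherwise, adding \eqref{eq:piece} extends the inequality to $[0,s_{k+1}]$, and we repeat the step. If this never stopped, we would obtain a path on $[0,\sup_ks_k)$ along which $\alpha$ jumps infinitely often. Definition \ref{def:strategy} excludes this.
\end{proof}

\section{Local behavior of curves}\label{sec:local}

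We first record how undiscounted inequalities along a curve yield discounted ones.

\begin{lemma}\label{lem:ibp}
Let $\Phi(y,t)=\varphi(y)+g(t)$ with $\varphi\in C(\cM)$ and $g\in C^1([0,T])$. Let $c\in\R$, $\gamma\in\Adm_x$ and $\tau\le t\le T$, with $I_\tau(\alpha,\gamma)$ finite. Put
\begin{align*}
D(s)&:=\varphi(\gamma(s))-\varphi(x)-\int_0^s\cL_{\alpha_\sigma}(\gamma,\dot\gamma)\,\dd\sigma-cs,\\
E(y,t)&:=g'(t)+\kappa\Phi(y,t)-c-r(y).
\end{align*}
Then
\begin{multline*}
I_\tau(\alpha,\gamma)+e^{-\kappa\tau}\Phi(\gamma(\tau),t-\tau)-\Phi(x,t)\\
=e^{-\kappa\tau}D(\tau)+\int_0^\tau e^{-\kappa s}\big(\kappa D(s)-E(\gamma(s),t-s)\big)\dd s.
\end{multline*}
\end{lemma}

\begin{proof}
By Fubini's theorem, $e^{-\kappa\tau}D(\tau)+\kappa\int_0^\tau e^{-\kappa s}D(s)\,\dd s$ equals
\[
e^{-\kappa\tau}\varphi(\gamma(\tau))-\varphi(x)+\int_0^\tau e^{-\kappa s}\big(\kappa\varphi(\gamma)-\cL_{\alpha_s}(\gamma,\dot\gamma)-c\big)\dd s.
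\]
Combine this with $e^{-\kappa\tau}g(t-\tau)-g(t)=-\int_0^\tau e^{-\kappa s}(\kappa g+g')(t-s)\,\dd s$.
\end{proof}

Next we construct curves from a subsolution of a convex equation. Velocities are unbounded, so we use a clock that counts cost as well as time.

\begin{proposition}\label{prop:curve}
Let $\cM$ be closed, $B$ an open ball, and
\[
Q=(\cM\cap\overline B)\times[b_0,b],\qquad O=(\cM\cap B)\times[b_0,b).
\]
Let $G:Q\times\R^d\to\R$ be upper semi-continuous and convex in $p$, with Legendre transform $L$ in $p$. Let $w:Q\to[-\infty,\infty)$ be upper semi-continuous. Suppose that
\begin{equation}\label{eq:G}
\partial_s\phi(y,s)+G(y,s,\dd_y\phi(y,s))\ge0
\end{equation}
whenever $\phi$ is smooth and $w-\phi$ has a finite local maximum, relative to $Q$, at $(y,s)\in O$.

Then for each $(y_0,s_0)\in O$ with $w(y_0,s_0)$ finite there is an absolutely continuous $\gamma:[s_0,s_1]\to\cM\cap\overline B$, with $s_1\le b$, $\gamma(s_0)=y_0$ and $(\gamma(s_1),s_1)\notin O$, such that
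\[
w(\gamma(s),s)\ge w(y_0,s_0)+\int_{s_0}^sL(\gamma(t),t,\dot\gamma(t))\,\dd t\qquad(s_0\le s\le s_1).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: a bounded inclusion.} Let $k:=1+\max\{G(y,s,p)\mid(y,s)\in Q,\ |p|\le1\}$. Then $L\ge1-k$. Let $F(y,s)$ be the set of $(v,\theta,\ell)\in\R^d\times[0,\infty)\times\R$ with
\[
k\theta+\ell=1,\qquad\ip pv-\ell\le\theta\,G(y,s,p)\quad\text{for all }p\in\R^d.
\]
This set is convex and contains $(0,0,1)$. Maximizing over $|p|\le1$ gives $|v|\le\ell+(k-1)\theta=1-\theta$, so $F$ is bounded. Its graph is closed because $G$ is upper semi-continuous.

On the closed set $Q\setminus O$, replace $F$ by the convex hull of $F\cup\{0\}$. All these properties are preserved. We regard $F$ as a map on the closed set
\[
S:=\{(y,s,z)\in Q\times\R\mid z\le w(y,s)\}.
\]

\textit{Step 2: the normal condition of Theorem \ref{thm:viab}.} Let $\nu$ be a proximal normal to $S$ at $(y,s,z)$. If $(y,s)\notin O$, use the velocity $0$. If the last component of $\nu$ is non-positive, use $(0,0,1)$.

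Otherwise, rescale to $\nu=(-p,-q,1)$. There is an open ball disjoint from $S$, with $(y,s,z)$ on its boundary and centre in the direction $\nu$. Near this point its boundary is the graph of a smooth $\phi$, with $\phi=z$, $\dd_y\phi=p$ and $\partial_s\phi=q$ at $(y,s)$, and the ball lies above the graph. As $S$ is a hypograph, $w\le\phi$ near $(y,s)$. Also $w(y,s)\ge z$, so \eqref{eq:G} gives $q+G(y,s,p)\ge0$.

Take a subgradient $v$ of $G(y,s,\cdot)$ at $p$, and put $\ell:=\ip pv-G(y,s,p)=L(y,s,v)$. Then $k+\ell\ge1$ and $(v,1,\ell)/(k+\ell)\in F(y,s)$. Its inner product with $\nu$ is $-(q+G(y,s,p))/(k+\ell)\le0$.

\textit{Step 3: return to the original time.} Theorem \ref{thm:viab} gives a Lipschitz trajectory $\sigma\mapsto(y,s,z)(\sigma)$ of $F$ in $S$, starting at $(y_0,s_0,w(y_0,s_0))$. While $(y,s)\in O$ we have $k\dot s+\dot z=1$. Since $ks+z$ is bounded above on $S$, the exit time $\sigma_1$ from $O$ is finite. Almost everywhere on $[0,\sigma_1]$, the definition of $F$ leaves two cases:
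\[
\dot s=0,\ \dot y=0,\ \dot z=1,\qquad\text{or}\qquad\dot s>0,\ \dot z\ge\dot s\,L(y,s,\dot y/\dot s).
\]
Put $V=\dot y/\dot s$ in the second case and $V=0$ otherwise. Let $s_1=s(\sigma_1)$ and $\varsigma(t)=\min\{\sigma\mid s(\sigma)=t\}$. Then $\varsigma(s(\sigma))=\sigma$ wherever $\dot s(\sigma)>0$. The substitution $t=s(\sigma)$ shows that $V\circ\varsigma$ is integrable, and that $\gamma(t):=y_0+\int_{s_0}^tV\circ\varsigma$ satisfies $\gamma(s(\sigma))=y(\sigma)$. The same substitution gives
\[
\int_{s_0}^{s(\sigma)}L(\gamma,t,\dot\gamma)\,\dd t=\int_{[0,\sigma]\cap\{\dot s>0\}}L(y,s,V)\,\dot s\le z(\sigma)-z(0).
\]
Since $z(\sigma)\le w(y(\sigma),s(\sigma))$, the claim follows.
\end{proof}

\section{Existence of sub- and supersolutions}\label{sec:exist}

We prove Theorems \ref{thm:stat} and \ref{thm:evol} together, in the notation of Section \ref{sec:dpp}. For parts (a) and (b), put $\eps=0$ and omit all terms containing $\Upsilon$. For the stationary equation, take $t_0=T=1$ and $g$ constant.

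\subsection{Subsolutions}

Let $\varphi=(1-\eps)f+\eps\Upsilon$ and $\Phi=\varphi+g$. Suppose that $W^*-\Phi$ has a finite local maximum at $(x_0,t_0)$. If $t_0=0$, suppose also that $W^*(x_0,0)>h^*(x_0)$. We must show that
\begin{equation}\label{eq:goal}
g'(t_0)+\kappa W^*(x_0,t_0)-r^*(x_0)\le(1-\eps)\Hu(x_0,\dd f(x_0))+\eps C_\Upsilon.
\end{equation}
Add a constant to $g$ so that $\Phi=W^*$ at $(x_0,t_0)$, and add $|\cdot-x_0|^2/(1-\eps)$ to $f$. Neither change affects \eqref{eq:goal}.

Suppose that \eqref{eq:goal} fails. Choose a real $c$ strictly between its two sides, and define $D$ and $E$ as in Lemma \ref{lem:ibp}. There are $\eta,\rho>0$ such that, for $(y,t)\in\cM\times[0,T]$ with $|y-x_0|\le\rho$ and $|t-t_0|\le2\rho$,
\begin{equation}\label{eq:three}
W\le\Phi-|y-x_0|^2,\qquad E\ge\eta,\qquad W\le\Phi-\eta\ \text{ if }t=0.
\end{equation}
If $t_0>0$, we make the last condition void by taking $2\rho<t_0$. If $t_0=0$, it follows from $W(\cdot,0)=h$.

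Apply Assumption \ref{ass:up} with the constant $(c-\eps C_\Upsilon)/(1-\eps)$. Multiply by $1-\eps$ and add $\eps$ times the inequality of Assumption \ref{ass:lyap}. After decreasing $\rho$, we obtain a constant strategy $a$ for which $D\le0$ on $[0,\tau_{x_0,\rho}]$ along every admissible curve.

Let $|x-x_0|<\rho$, $|t-t_0|<\rho$ and $\tau=t\wedge\tau_{x_0,\rho}$. For $\gamma\in\Adm_x$ with $I_\tau(a,\gamma)$ finite, Lemma \ref{lem:ibp} gives
\[
I_\tau(a,\gamma)+e^{-\kappa\tau}W(\gamma(\tau),t-\tau)\le\Phi(x,t)-e^{-\kappa\rho}\big[\eta\tau+(\Phi-W)(\gamma(\tau),t-\tau)\big].
\]
Both terms in the bracket are non-negative. Moreover $\tau=\rho$, or $|\gamma(\tau)-x_0|=\rho$, or $\tau=t$. By \eqref{eq:three}, the right-hand side is therefore at most $\Phi(x,t)-m$, where
\[
m:=e^{-\kappa\rho}\min\{\eta\rho,\rho^2,\eta\}>0.
\]
Proposition \ref{prop:dpp}(a) yields $W\le\Phi-m$ near $(x_0,t_0)$. This contradicts $W^*(x_0,t_0)=\Phi(x_0,t_0)$. \qed

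\subsection{Supersolutions}

Let $\varphi=(1+\eps)f-\eps\Upsilon$ and $\Phi=\varphi+g$. Suppose that $W_*-\Phi$ has a finite local minimum at $(x_0,t_0)$, with $W_*(x_0,0)<h_*(x_0)$ if $t_0=0$. Normalize the minimum to zero and subtract $|\cdot-x_0|^2/(1+\eps)$ from $f$. If the supersolution inequality fails, there is a real $c$ with
\[
g'(t_0)+\kappa W_*(x_0,t_0)-r_*(x_0)<c<(1+\eps)\Hl(x_0,\dd f(x_0))-\eps C_\Upsilon.
\]
As before, there are $\eta,\rho>0$ such that, for $|y-x_0|\le\rho$ and $|t-t_0|\le2\rho$,
\[
W\ge\Phi+|y-x_0|^2,\qquad E\le-\eta,\qquad W\ge\Phi+\eta\ \text{ if }t=0.
\]
Apply Assumption \ref{ass:low} with the constant $(c+\eps C_\Upsilon)/(1+\eps)$, decreasing $\rho$ if necessary. The resulting curves have finite cost up to $\tau_{x_0,\rho}$. We may thus multiply their inequality by $1+\eps$ and subtract $\eps$ times that of Assumption \ref{ass:lyap}, to get
\[
\varphi(\gamma(s))-\varphi(\gamma(0))\ge\int_0^s\cL_a(\gamma,\dot\gamma)\,\dd\sigma+cs\qquad(s\le\tau_{x_0,\rho}).
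\]
This is the hypothesis of Lemma \ref{lem:reply}, used with $\kappa=0$ and $r=0$, for $w(y,s)=\varphi(y)-cs$, $U=\cM\cap B_\rho(x_0)$ and $b=\rho$.

Let $|x-x_0|<\rho$ and $|t-t_0|<\rho$, and let $\alpha$ be any strategy. The lemma provides $\gamma\in\Adm_x$ with finite cost and $D\ge0$ on $[0,\tau]$, where $\tau=t\wedge\tau_{x_0,\rho}(\gamma)$. By Proposition \ref{prop:dpp}(b), Lemma \ref{lem:ibp} and the same three cases for $\tau$,
\[
\sup_{\zeta\in\Adm_x}J_t(\alpha,\zeta)\ge\Phi(x,t)+e^{-\kappa\rho}\big[\eta\tau+(W-\Phi)(\gamma(\tau),t-\tau)\big]\ge\Phi(x,t)+m.
\]
Hence $W\ge\Phi+m$ near $(x_0,t_0)$, contradicting $W_*(x_0,t_0)=\Phi(x_0,t_0)$. \qed

\section{Maximality via the Lyapunov function}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:max}(a)]
If $c>\Hu(x,\dd f(x))$, then for some $a$ we have $\cH_a(y,\dd f(y))<c$ for $y$ near $x$. Integrating Young's inequality gives Assumption \ref{ass:up}.

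Now let $c<\Hl(x,\dd f(x))$. Choose $B=B_\rho(x)$ with $c<\Hl(y,\dd f(y))$ on $\cM\cap B$. For any $a$, we apply Proposition \ref{prop:curve} on the time interval $[0,\rho]$, with $G=\cH_a$ and $w(y,s)=f(y)-cs$. If $w-\phi$ has a local maximum at $(y,s)\in O$, then $\dd f(y)-\dd_y\phi\in N(y)$. Also $\partial_s\phi\ge-c$, because $s<\rho$. By \eqref{eq:C},
\[
\partial_s\phi+\cH_a(y,\dd_y\phi)\ge-c+\Hl(y,\dd f(y))>0.
\]
So \eqref{eq:G} holds. The resulting curves, kept constant after time $s_1$, verify Assumption \ref{ass:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}(b)]
A constant strategy gives
\begin{equation}\label{eq:upper}
\res\le\|h\|+C_a\lambda,\qquad\rest(\cdot,t)\le\|h\|+C_at.
\end{equation}
By (a) and Section \ref{sec:exist}, $W^*$ is a subsolution that is bounded above. It suffices to show $u\le W$ for every subsolution $u$ that is bounded above, since $u=W^*$ then gives $W=W^*$.

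\textit{Step 1: the initial condition.} In the evolutionary case we claim that $u(\cdot,0)\le h$. Let $u(x,0)$ be finite. For $\delta,M>0$, let $(y,t)$ maximize $u(y,t)-|y-x|^2/\delta-Mt$ over $(\cM\cap\overline{B_1(x)})\times[0,T]$. Then
\[
u(y,t)\ge u(x,0),\qquad|y-x|^2\le\delta\,(\sup u-u(x,0)).
\]
For small $\delta$ this is a local maximum on $\cM\times[0,T]$. As $\Hu$ is locally bounded above, we can choose $M$, depending on $\delta$, so large that $M+\kappa u(y,t)>\Hu(y,2(y-x)/\delta)$. The definition of subsolution forces $t=0$ and $u(y,0)\le h(y)$. Thus $u(x,0)\le h(y)$, and the claim follows as $\delta\downarrow0$.

\textit{Step 2: curves for a fixed index.} In the evolutionary case, fix $t\in(0,T]$ and put $w(y,s)=e^{-\kappa s}u(y,t-s)$ on $[b_0,b]=[t-T,t]$. In the stationary case, put $w(y,s)=e^{-\kappa s}u(y)$ on $[b_0,b]=[0,1]$. For $a\in A$, let
\[
G(y,s,p)=e^{-\kappa s}\big(\cH_a(y,e^{\kappa s}p)+r(y)\big),\qquad\text{so that}\qquad L=e^{-\kappa s}(\cL_a-r).
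\]
To check \eqref{eq:G}, let $w-\phi$ have a local maximum, normalized to zero, at $(y,s)$ with $s<b$. In the evolutionary case, test $u$ with $(y',t')\mapsto e^{\kappa(t-t')}\phi(y',t-t')$. In the stationary case, test $u$ with $e^{\kappa s}\phi(\cdot,s)$ and note that $\partial_s\phi\ge-\kappa e^{-\kappa s}u(y)$. In both cases, $\Hu\le\cH_a$ gives \eqref{eq:G}.

Fix $(y_0,s_0)$ with $0\le s_0<b$ and $w(y_0,s_0)$ finite. For any ball $B\ni y_0$, Proposition \ref{prop:curve} gives a curve satisfying \eqref{eq:piece} on $[s_0,s_1]$. By Young's inequality and $\Upsilon\ge0$,
\[
\frac{\dd}{\dd s}\big(e^{-\kappa s}\Upsilon(\gamma(s))\big)\le e^{-\kappa s}\big(\cL_a(\gamma,\dot\gamma)+C_a\big).
\]
Together with \eqref{eq:piece}, this yields
\[
e^{-\kappa b}\Upsilon(\gamma(s_1))\le\Upsilon(y_0)+\sup w-w(y_0,s_0)+b(\|r\|+C_a).
\]
So $\gamma(s_1)$ lies in a compact set that does not depend on $B$. If $B$ contains this set, then $s_1=b$. Extending $\gamma$ by a constant, we see that Lemma \ref{lem:reply} applies with $U=\cM$.

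\textit{Step 3: conclusion.} Let $\alpha$ be a strategy, and consider a point where $u$ is finite. In the evolutionary case, Lemma \ref{lem:reply} and Step 1 give $\gamma\in\Adm_x$ with
\[
u(x,t)\le I_t(\alpha,\gamma)+e^{-\kappa t}u(\gamma(t),0)\le J_t(\alpha,\gamma).
\]
In the stationary case, apply the lemma on $[0,1]$, then to the shifted strategy from $\gamma(1)$, and so on. This produces $\gamma\in\Adm_x$ with
\[
u(x)\le I_j(\alpha,\gamma)+e^{-\kappa j}u(\gamma(j))\qquad(j=1,2,\dots).
\]
As $u$ is bounded above, $u(x)\le\limsup_{s\to\infty}I_s(\alpha,\gamma)$. In both cases, taking the infimum over $\alpha$ gives $u\le W$.
\end{proof}

\section{Characterization of existence}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. By Theorems \ref{thm:stat} and \ref{thm:evol}, (d) implies (a) and (b). It remains to show that (c) implies (d), and that each of (a) and (b) implies (c).

\subsection{Construction of the game}

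\begin{lemma}\label{lem:major}
Let $K\subseteq\cM$ be compact and $P\subseteq\R^d$ compact and convex, both non-empty. Suppose that $\Hu<c$ on $K\times P$. Then there is a convex $k:\R^d\to\R$ with $k=c$ on $P$ and $k(p)\ge\Hu(y,p)$ for all $y\in K$ and $p\in\R^d$.
\end{lemma}

\begin{proof}
Let $d_P$ be the distance to $P$, and put
\[
\mu(t):=\max\{(\Hu(y,p)-c)^+\mid y\in K,\ d_P(p)\le t\}.
\]
This function is non-decreasing. By upper semi-continuity and compactness, it is finite and vanishes on some $[0,\delta]$ with $\delta>0$. Set
\[
k(p):=c+\frac1\delta\int_0^{d_P(p)}\mu(t+\delta)\,\dd t.
\]
This is a convex non-decreasing function of $d_P$, hence convex. It satisfies $k\ge c+\mu\circ d_P$. Indeed, this is trivial where $d_P\le\delta$, and elsewhere it follows by integrating over $[d_P-\delta,d_P]$ only.
\end{proof}

\begin{proof}[Proof that (c) implies (d)]
Let $c_0$ exceed the supremum in \eqref{eq:control}. For $x\in\cM$, choose a compact convex neighbourhood $P_x$ of the segment $[0,\dd\Upsilon(x)]$ and a compact neighbourhood $K_x$ of $x$ in $\cM$, such that $\Hu<c_0$ on $K_x\times P_x$ and $\dd\Upsilon(K_x)\subseteq P_x$. Let $k_x$ be given by Lemma \ref{lem:major}. Take a locally finite continuous partition of unity $(\chi_i)$ on $\cM$, with $\chi_i$ supported in $K_{x_i}$, and set
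\[
\overline\cH(y,p):=\sum_i\chi_i(y)k_{x_i}(p).
\]
This function is continuous, convex in $p$ and at least $\Hu$. It equals $c_0$ at $p=0$ and at $p=\dd\Upsilon(y)$.

Let $A$ be the set of triples $a=(x,q,c)\in\cM\times\R^d\times\R$ with $c>\Hu(x,q)$. For such a triple, choose a compact neighbourhood $K$ of $x$ on which $\Hu(\cdot,q)<c$. Let $k$ be given by Lemma \ref{lem:major} with $P=\{q\}$. Choose a continuous $\chi:\cM\to[0,1]$ supported in $K$ with $\chi(x)=1$, and set
\[
\cH_a(y,p):=\chi(y)k(p)+(1-\chi(y))\overline\cH(y,p).
\]
Then $\cH_a\ge\Hu$ and $\cH_a(x,q)=c$, so $\inf_a\cH_a=\Hu$. Each $\cH_a$ is continuous, convex in $p$, and equal to $\overline\cH$ for $y$ outside a compact set. Hence Assumption \ref{ass:isaacs} holds. By \eqref{eq:C} and Theorem \ref{thm:max}(a), so do Assumptions \ref{ass:up} and \ref{ass:low}.

Fix $a$, and choose $C\ge C_a$ with $\Hl(\cdot,0)\ge-C$. The upper bounds in (d) follow from \eqref{eq:upper}. If $-f$ has a local maximum on $\cM$ at $x$, then $-\dd f(x)\in N(x)$, and \eqref{eq:C} gives $\Hu(x,\dd f(x))\ge\Hl(x,0)\ge-C$. Therefore $-\|h\|-C\lambda$ is a subsolution of \eqref{eq:stat}. Likewise $-\|h\|-Ct$ is a subsolution of \eqref{eq:evol}, because its test functions satisfy $g'(t)\le-C$ when $t>0$. Theorem \ref{thm:max}(b) gives the lower bounds, and also the last assertion of Theorem \ref{thm:sharp}.
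\end{proof}

\subsection{Necessity of the normal cone condition}

\begin{proof}[Proof that (a) or (b) implies (c)]
Fix $x\in\cM$, $p\in\R^d$ and $\nu\in N(x)$. Choose $g\in C^1(\R^d)$ and $\rho>0$ with $\dd g(x)=\nu$ and $g\le g(x)=0$ on $K:=\cM\cap\overline{B_\rho(x)}$. Let $l(y)=\ip p{y-x}$, and take $h\in C_b(\cM)$ equal to $l$ on $K$. Let $M$ bound the absolute values of the solutions given by (a) or (b) for this $h$. Let $q$ be a multiple of $|\cdot-x|^2$ with $q>2M+\rho|p|+1$ on $\partial B_\rho(x)$.

\textit{The stationary case.} By the choice of $q$, the maximum of $u_\lambda^*-l-q$ over $K$ is attained at some $y\in B_\rho(x)$. The subsolution inequality gives
\[
u_\lambda(x)\le u_\lambda^*(y)-l(y)-q(y)\le\lambda\Hu(y,p+\dd q(y))-q(y).
\]
By upper semi-continuity and compactness,
\[
\limsup_{\lambda\downarrow0}\frac{u_\lambda(x)}\lambda\le\lim_{\lambda\downarrow0}\max_{y\in K}\Big\{\Hu(y,p+\dd q(y))-\frac{q(y)}\lambda\Big\}=\Hu(x,p).
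\]
Similarly, $(u_\lambda)_*-l-g+q$ attains its minimum over $K$ at some $y\in B_\rho(x)$. Using $g\le0$, we get
\[
u_\lambda(x)\ge\lambda\Hl(y,p+\dd g(y)-\dd q(y))+q(y).
\]
Hence $\liminf_{\lambda\downarrow0}u_\lambda(x)/\lambda\ge\Hl(x,p+\nu)$, and \eqref{eq:C} follows.

\textit{The evolutionary case.} Let $c>\Hu(x,p)$. On $K\times[0,\delta]$, consider
\[
\Psi(y,t):=l(y)+(1+t/\delta)q(y)+ct.
\]
Here $\partial_t\Psi=c+q/\delta$, and $\dd_y\Psi=p+\theta\,\dd q$ with $\theta\in[1,2]$. So $\partial_t\Psi>\Hu(y,\dd_y\Psi)$ for $y$ in a neighbourhood of $x$ that does not depend on $\delta$. For small $\delta$ this inequality holds on all of $K$, and we may assume $\delta(1+|c|)\le1$.

For $\eta>0$, the function $u^*-\Psi-\eta/(\delta-t)$ attains its maximum on $K\times[0,\delta)$. Suppose that the maximum is positive. By the choice of $q$, it is attained with $y\in B_\rho(x)$. The subsolution inequality applies there, even if $t=0$, since then $u^*>\Psi\ge h$. This contradicts $\partial_t\Psi>\Hu(y,\dd_y\Psi)$. Letting $\eta\downarrow0$, we obtain $u(x,t)\le ct$ for $t<\delta$.

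For $c'<\Hl(x,p+\nu)$, the same argument with the signs reversed applies to $u_*$ and the barrier $l+g-(1+t/\delta)q+c't$. It gives $u(x,t)\ge c't$ for small $t$. Hence $c'\le c$, which proves \eqref{eq:C}.
\end{proof}

\appendix

\section{Viscosity solutions}\label{app:visc}

\begin{definition}
An upper semi-continuous $u:\cM\to[-\infty,\infty]$ is a \emph{subsolution} of \eqref{eq:stat} for $\Hu$ if
\[
u(x)-\lambda\Hu(x,\dd f(x))\le h^*(x)
\]
whenever $f\in C^1(\R^d)$ and $u-f$ has a finite local maximum at $x$.

An upper semi-continuous $u:\cM\times[0,T]\to[-\infty,\infty]$ is a \emph{subsolution} of \eqref{eq:evol} for $\Hu$ if
\[
g'(t)+\kappa u(x,t)-\Hu(x,\dd f(x))\le0
\]
whenever $f\in C^1(\R^d)$, $g\in C^1([0,T])$ and $u-f-g$ has a finite local maximum at $(x,t)$, unless $t=0$ and $u(x,0)\le h^*(x)$.

\emph{Supersolutions} are defined with lower semi-continuity, minima, $\Hl$, $h_*$ and the reverse inequalities.
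\end{definition}

One may also test with $f(x)+\phi(x,t)$ for smooth $\phi$. Indeed, near a given point $\phi$ lies between its affine part plus and minus a multiple of the squared distance to that point, and both bounds are sums of a function of $x$ and a function of $t$.

\section{Differential inclusions}

A vector $\nu\ne0$ is a \emph{proximal normal} to a closed set $S\subseteq\R^m$ at $\xi\in S$ if $B_{\delta|\nu|}(\xi+\delta\nu)\cap S=\emptyset$ for some $\delta>0$. We use the viability theorem in the following form; see \cite[Sections 3.2 and 3.3]{Au91} and \cite[Section 4.2]{CLSW98}.

\begin{theorem}\label{thm:viab}
Let $S\subseteq\R^m$ be closed. Let $F:S\rightrightarrows\R^m$ be bounded, with closed graph and non-empty convex values. Suppose that for each $\xi\in S$ and each proximal normal $\nu$ at $\xi$ there is $v\in F(\xi)$ with $\ip\nu v\le0$. Then from each point of $S$ there starts a Lipschitz map $\xi:[0,\infty)\to S$ with $\dot\xi\in F(\xi)$ almost everywhere.
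\end{theorem}

\section{The case of one superlinear Lagrangian}\label{app:DCK}

We derive \cite[Theorems 3.11 and 3.12]{DCK}, using Remark \ref{rem:manifold} and a one-point set $A$. We take the containment function $\Upsilon$ to be continuous, as the definition of solution in \cite[Appendix A]{DCK} requires continuous test functions. Its sublevel sets are compact, so $\cM$ is locally compact. Assumptions \ref{ass:game} and \ref{ass:lyap} are contained in the hypotheses of \cite{DCK}, and the value functions agree with ours. Assumption \ref{ass:up} follows from the pointwise Young inequality and the upper semi-continuity of $\Hu$.

In \cite{DCK}, $\Hl$ is lower semi-continuous, and for each $f_0$ in a given class $\mathcal D(H_\ddagger)$ there is a curve from each point with
\begin{equation}\label{eq:DCK}
\int_0^s\big(\cL(\gamma,\dot\gamma)-\ip{\dd f_0(\gamma)}{\dot\gamma}\big)\dd\sigma\le-\int_0^s\Hl(\gamma,\dd f_0(\gamma))\,\dd\sigma\qquad(s\ge0).
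\end{equation}
Redefine $\Hl$ as $-\infty$ at the covectors that are not of the form $\dd f_0(x)$ with $f_0\in\mathcal D(H_\ddagger)$. These values do not enter the conclusions of \cite{DCK}.

To verify Assumption \ref{ass:low}, let $\dd f(x)=\dd f_0(x)$ on $T_x\cX$, and let $c<c'<\Hl(x,\dd f_0(x))$. By superlinearity, $\cL(y,v)-\ip{\dd f_0(y)}v\ge|v|-C$ for $y$ near $x$. For small $\rho$ and $s\le\tau_{x,\rho}$, the right-hand side of \eqref{eq:DCK} is at most $-c's$, so $\int_0^s|\dot\gamma|\le(C-c')s$. Since the differential of $f-f_0$ on $\cX$ vanishes at $x$, the increment of $f-f_0$ along $\gamma$ is at most $(c'-c)s$ in absolute value once $\rho$ is small enough. This gives Assumption \ref{ass:low}.

Finally, the values are bounded \cite[Lemma 7.1]{DCK}. The functions $f$ used in \cite{DCK} are bounded below for subsolutions and bounded above for supersolutions. For $\eps>0$ the global extrema are therefore attained, and part (c) of Theorems \ref{thm:stat} and \ref{thm:evol} gives the required inequality at each of them.

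\end{document}
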